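\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fl}{\mathscr F}
\newcommand{\Mt}{\widetilde M}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\TS}{\mathrm T^1S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Int}{int}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

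\title{Concave Foliated Flag Manifolds and Divisible Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nolte and Riestenberg described the $\SL_3(\R)$ Hitchin component by flag structures on a unit tangent bundle that are adapted to two prescribed foliations, one of which has concave leaves. We show that neither the manifold nor the type of the foliation has to be prescribed, that the second foliation is unnecessary, and that the classification extends to every dimension. A closed manifold modelled on the point-line flags of $\R\PP^{n-1}$ and foliated by concave domain lifts always comes from a divisible strictly convex domain.

We then remove the hypothesis on the shape of the leaves. If the centres of the leaves sweep out a hypersurface without line segments, then the leaves are all concave or all convex, and the same classification holds.
\end{abstract}

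\maketitle
\stepcounter{section}

A problem going back to Hitchin \cite{Hi} is to recognize Hitchin representations as the holonomies of geometric structures that are singled out by their shape. The model answer is due to Choi and Goldman \cite{CG,Go}: for a closed orientable surface $S$ of genus at least $2$, the Hitchin component $\Hit_3(S)$ parameterizes convex projective structures on $S$. Convexity is the only hypothesis here, and it makes sense on any manifold.

The answers of Guichard--Wienhard for $\mathrm{PSL}_4(\R)$ \cite{GW08} and of Nolte--Riestenberg for $\SL_3(\R)$ flag structures \cite{NR} have a different form. The manifold is required to be the unit tangent bundle $\TS$. The shape conditions are imposed on the leaves of two foliations that are fixed in advance, the weakly stable and the geodesic foliation. The proofs rely throughout on the action of $\pi_1S$ on the leaf spaces.

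We show that for flag structures this topological and dynamical input is a consequence of the geometry. Since no surface group appears in the hypotheses, the arguments also work in all dimensions.

\subsection{Main Results}
Let $n\geq3$, $d=n-1$ and $\PP=\R\PP^d$. Let $\Fl$ be the $(2d-1)$-dimensional manifold of pairs $(p,\ell)$, where $\ell\subset\PP$ is a line and $p\in\ell$. A \emph{flag manifold} is a closed connected manifold $M$ with a $(\PGL_n(\R),\Fl)$-structure. We write $pq$ for the line through $p$ and $q$.

The following notions are from \cite{NR} when $n=3$. A \emph{concave domain} is the complement in $\PP$ of the closure of a properly convex domain together with one of its supporting hyperplanes. The \emph{lift} of $U\subset\PP$ about a point $c\notin U$ is $\{(q,qc):q\in U\}\subset\Fl$. We call $c$ its \emph{centre}.

\begin{definition}[Radial and Concave Foliations]
A $d$-dimensional topological foliation of a flag manifold is \emph{radial} if every leaf in the universal cover develops into a lift. It is \emph{concave} if every such leaf develops onto the lift of a concave domain. When $n\geq4$, we also ask of a concave foliation that the developing map be injective on each leaf.
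\end{definition}

For $n=3$, this is exactly the shape condition that \cite{NR} places on its two-dimensional foliation. That paper assumes in addition that $M=\TS$, that there is a second foliation whose leaves develop onto lifts of segments, and that the pair is isotopic to the weakly stable and geodesic foliations. Its main theorems identify each such structure with one of three models built from a Hitchin representation.

Our models are as follows. Let $\Omega\subset\PP$ be a strictly convex domain that is \emph{divided} by a discrete group $\Gamma\subset\PGL_n(\R)$, meaning that $\Gamma$ preserves $\Omega$ with compact quotient. Then $\partial\Omega$ is $C^1$ \cite{Be1}. Put
\begin{equation}\label{eq-Y}
Y^+_\Omega=\{(p,c): c\in\partial\Omega,\ p\notin\overline\Omega\cup T_c\partial\Omega\},\qquad Y^-_\Omega=\Omega\times\partial\Omega .
\end{equation}
The map $(p,c)\mapsto(p,pc)$ gives each of these a flag structure, and the level sets of $c$ form a radial foliation. If $\Gamma$ acts freely on $Y^\pm_\Omega$, for instance if it is torsion-free, we call $Y^+_\Omega/\Gamma$ a \emph{concave model} and $Y^-_\Omega/\Gamma$ a \emph{convex model}.

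\begin{theo}[Concave Classification]\label{thm-concave}
Any flag manifold with a concave foliation is, as a foliated flag manifold, a finite cover of a concave model. If $n\geq4$, it is itself a concave model.
\end{theo}

So for $n=3$ the manifold finitely covers the unit tangent bundle of a hyperbolic $2$-orbifold, the foliation is the weakly stable one, and the holonomy group is virtually the image of a Hitchin representation. The proof only needs concavity of the leaves in the closure of one leaf of $M$.

\subsection{Beyond Concavity}
Concavity is a global condition on leaves. It can be replaced by a local condition that says nothing about their shape. The centres of the leaves that cross a small transversal form a topological hypersurface in $\PP$, the \emph{centre hypersurface} (\S\ref{ss-laminations}). Call a radial foliation \emph{curved} if its centre hypersurfaces contain no line segments. No differentiability or convexity is assumed.

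\begin{theo}[Curved Classification]\label{thm-curved}
Any flag manifold with a curved radial foliation is, as a foliated flag manifold, a finite cover of a concave or a convex model. If $n\geq4$, it is itself such a model.
\end{theo}

\begin{coro}[Minimal Foliations]\label{cor-minimal}
Let $n=3$, and let $M$ have a radial foliation with all leaves dense. Then either the holonomy preserves a projective line, or $M$ finitely covers a concave or a convex model.
\end{coro}

These results determine the corresponding moduli spaces. Let $\mathscr D(S)$ be the space of developing pairs on $\TS$ for which the weakly stable foliation is radial and whose holonomy preserves no line. As in \cite{NR}, we use the compact-open topology and divide by $\SL_3(\R)$ and by the foliation-preserving homeomorphisms that are isotopic to the identity. A \emph{Benoist representation} is a faithful representation whose image divides a strictly convex domain.

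\begin{theo}[Moduli Spaces]\label{thm-moduli}\leavevmode
\begin{enumerate}
\item $\mathscr D(S)$ has two components, one with concave leaves and one with convex leaves. Holonomy maps each homeomorphically onto $\Hit_3(S)$.
\item Let $n\geq4$ and let $\Gamma$ be torsion-free. Holonomy is a bijection from isomorphism classes of concave foliated flag manifolds with fundamental group marked by $\Gamma$ onto conjugacy classes of Benoist representations $\Gamma\to\PGL_n(\R)$.
\end{enumerate}
\end{theo}

In particular, the three components found in \cite{NR} become one when the second foliation is forgotten.

Some hypothesis is needed in Theorem \ref{thm-curved}. A cocompact lattice in $\SL_2(\R)$ acts freely and cocompactly on the flags $(p,\ell)$ with $p\in\R^2$ and $0\notin\ell$ \cite{Ba1}. The quotient has a minimal radial foliation by half-planes with centres on the line at infinity, so both alternatives of Corollary \ref{cor-minimal} occur. Also, $\Omega\times\partial\Omega$ is radially foliated for every properly convex $\Omega$. A triangle divided by $\mathbb Z^2\rtimes\mathbb Z/3$ shows that minimality cannot be dropped from Corollary \ref{cor-minimal}. For $n=4$, the domains of \cite{Be4} show that curvedness cannot be replaced by Zariski density of the holonomy.

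We do not classify the radial foliations whose centre hypersurfaces contain segments. We also do not know whether injectivity on leaves is needed in Theorem \ref{thm-concave} when $n\geq4$.

\subsection{Context and Prior Work}
The closest earlier work is \cite{NR}, which builds on \cite{GW08}. We take from it the notions of concave domain and lift, the models for $n=3$, and the idea of using semicontinuity of the complements of leaves. Nolte \cite{No} proved uniqueness and finiteness theorems for foliations of the domains of discontinuity of a given $\mathrm{PSL}_4(\R)$-Hitchin representation.

Flag $3$-manifolds with Anosov holonomy were studied by Barbot \cite{Ba1,Ba2}, and are a case of the general construction in \cite{GW12}. Barbot showed that an irreducible Anosov surface group in $\SL_3(\R)$ with Lipschitz limit curve is Hitchin. Corollary \ref{cor-minimal} is a statement of the same kind in which the holonomy is not assumed to be Anosov, or even discrete. General flag $3$-manifolds are much more flexible, and need not be quotients of domains \cite{FM}.

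Our main technique is to follow a divergent path and bring it back to a compact set by deck transformations. This is familiar from the work of Fried \cite{Fr} and Carri\`ere \cite{Ca} on incomplete structures, and from Benz\'ecri's rescaling of convex sets \cite{Bz}. In \S\ref{s-curved} we deduce hyperbolicity from the absence of bounded orbits, as in Eberlein's criterion for geodesic flows \cite{Eb}.

\subsection{Outline}
Notation is fixed in \S\ref{s-conventions}, and \S\ref{s-models} explains how to recognize the models. In \S\ref{s-graph} we prove a rigidity theorem for laminations whose leaves are bounded by graphs. Theorems \ref{thm-concave} and \ref{thm-curved} are reduced to it in \S\ref{s-concave} and \S\ref{s-curved}, which are independent of each other. Moduli spaces are treated in \S\ref{s-moduli}.

\section{Conventions and Reminders}\label{s-conventions}

Throughout, $M$ is a flag manifold with holonomy $\hol$ and developing map $\dev=(p,\ell)\colon\Mt\to\Fl$.

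\subsection{Moving Metrics}
Choose an inner product on $\R^n$, up to scale, that depends smoothly and equivariantly on $m\in\Mt$. It defines metrics $\dist_m$ on $\PP$, on the Grassmannians and on $\Fl$. Pulling back $\dist_m$ at the point $m$ gives a complete invariant Riemannian metric on $\Mt$.

The letters $C,\delta,\kappa$ denote positive constants that do not depend on the point of $\Mt$, and $a\asymp b$ means $\delta b\leq a\leq Cb$. Any sequence $m_j$ can be \emph{recentred}: after passing to a subsequence, there are deck transformations $\gamma_j$ with $\gamma_jm_j\to m_\infty$. Arguments ``by compactness'' refer to this. For example, a continuous equivariant map from a closed invariant subset of $\Mt$ to $\PP$ is uniformly continuous for the moving metrics.

By compactness, $\dev$ has a local inverse $s_m$ with $s_m(\dev(m))=m$, defined on a $\dist_m$-ball of uniform radius and continuous in $m$. Let $\Sigma_c$ be the lift of $\PP-\{c\}$ about $c$. If $(m,q)$ ranges over a connected set on which $s_m(q,qc)$ is defined, then these points lie in a single component of $\dev^{-1}(\Sigma_c)$. We refer to this observation as \emph{shadowing}.

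\subsection{Radial Laminations}\label{ss-laminations}
A \emph{radial lamination} is a nonempty closed invariant set $A\subset\Mt$ with a continuous equivariant map $c\colon A\to\PP$, $c(m)\in\ell(m)-\{p(m)\}$, that has the following property. The component $L(m)$ of $m$ in $\dev^{-1}(\Sigma_{c(m)})$ is contained in $A$, and $c$ is constant on it. The sets $L(m)$ are the \emph{leaves}.

A radial foliation is a radial lamination with $A=\Mt$. Indeed, by invariance of domain each leaf is open in $\dev^{-1}(\Sigma_c)$. Its centre is the intersection of the lines at two suitable points of a plaque, so it varies continuously. The union of the leaves with centre $c$ is then open and closed in $\dev^{-1}(\Sigma_c)$, so each of them is a component.

Compactness and shadowing give three properties of any radial lamination.
\begin{enumerate}
\item[(L1)] Leaves are complete. The map $p$ sends a neighborhood of $m$ in $L(m)$ homeomorphically onto a $\dist_m$-ball of uniform radius, and distorts lengths by a bounded factor.
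\item[(L2)] Suppose $m_j\to m$ in $A$, $m'\in L(m)$ and $q_j\to p(m')$. For large $j$ there are $m'_j\in L(m_j)$, at bounded leafwise distance from $m_j$, with $p(m'_j)=q_j$ and $m'_j\to m'$.
\item[(L3)] Fix a small $\varepsilon>0$. Let $Z_m$ be the set of centres of the points $s_m(p(m),\ell')\in A$ with $\dist_m(\ell',\ell(m))<\varepsilon$. Then $(p,c)$ is a homeomorphism from a neighborhood of $m$ in $A$ onto an open subset of $\PP\times Z_m$. The germ of $Z_m$ at $c(m)$ depends only on the leaf.
\end{enumerate}
For (L2) and the last assertion of (L3), shadow a path in $L(m)$. For a foliation, $Z_m$ is an embedded $(d-1)$-disc, and this is the centre hypersurface.

Every radial lamination contains a \emph{minimal} one. In a minimal lamination, a nonempty invariant union of leaves that is open or closed is everything.

\subsection{Cocycles}\label{ss-cocycles}
We use three standard facts about continuous cocycles over a flow on a compact space. First, an additive cocycle that tends to $-\infty$ along every forward orbit is at most $C-\kappa t$. Next, let $F$ be an invariant subbundle for a linear cocycle on $E$. If $F$ and $E/F$ are exponentially contracted, then so is $E$. Finally, if $\mathrm{Hom}(E/F,F)$ is exponentially contracted or expanded, then $F$ has a unique continuous invariant complement, by the contraction principle on the affine space of complements.

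\subsection{Convex Domains}\label{ss-convex}
The group $\Aut(\Omega)$ of a properly convex domain acts properly on $\Omega$ and preserves the Hilbert metric. If $\Omega$ is strictly convex, sequences at bounded Hilbert distance have the same limits in $\partial\Omega$. An automorphism that centralizes a cocompact subgroup has bounded displacement, so it fixes $\partial\Omega$ pointwise and is trivial.

A representation $\pi_1S\to\SL_3(\R)$ is Hitchin if and only if it is a Benoist representation \cite{CG,Go}. It then has an equivariant homeomorphism $\xi^1\colon\partial\pi_1S\to\partial\Omega$, with tangent lines $\xi^2$. Both depend continuously on the representation \cite{GW12}.

\section{Geometric Structures}\label{s-models}

Let $\Omega$ be strictly convex with $C^1$ boundary, and define $Y^\pm_\Omega$ by \eqref{eq-Y}. Among the flags $(p,\ell)$ with $\ell\cap\Omega\neq\emptyset$, let $\mathcal O^-$ consist of those with $p\in\Omega$, and $\mathcal O^+$ of those with $p\notin\overline\Omega$. Since $\ell$ meets $\partial\Omega$ in two points, $(p,c)\mapsto(p,pc)$ is a double covering $Y^\pm_\Omega\to\mathcal O^\pm$.

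Taking the harmonic conjugate of $p$ with respect to these two points gives equivariant homeomorphisms $Y^+_\Omega\to Y^-_\Omega$ and $\mathcal O^+\to\mathcal O^-$. So $\Aut(\Omega)$ acts properly on all four spaces, and the models are closed manifolds. Their foliations are curved, and that of $Y^+_\Omega/\Gamma$ is concave.

\begin{proposition}[Recognizing Models]\label{prop-recognize}
Let $M$ have a radial foliation. Suppose that $\Gamma=\hol(\pi_1M)$ preserves a strictly convex domain $\Omega$ with $C^1$ boundary, and that $(p,c)$ takes values in $Y=Y^+_\Omega$ or $Y=Y^-_\Omega$. Then $\Gamma$ divides $\Omega$ and acts freely on $Y$, and $(p,c)$ induces a finite covering $M\to Y/\Gamma$. It is an isomorphism if $n\geq4$.
\end{proposition}

\begin{proof}
By properness, $\mathcal O^\pm$ has an $\Aut(\Omega)$-invariant Riemannian metric. The induced metric on $M$ is complete. So $\dev$ covers $\mathcal O^\pm$, and $(p,c)\colon\Mt\to Y$ is a universal covering. In particular $\Gamma$ acts cocompactly on $Y$, and hence on $\Omega$. If $d\geq3$, then $Y\cong\Omega\times S^{d-1}$ is simply connected and we are done.

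Let $d=2$, and let $\tau$ generate the deck group of $\Mt\to Y$. It commutes with the subgroup $\pi\subset\pi_1M$, of index at most $2$, whose holonomy preserves the orientation of $\partial\Omega$. Suppose $g_j=\hol(\gamma_j)\to1$. Then $\gamma_j=\tau^{n_j}\widetilde g_j$, with lifts $\widetilde g_j\to\mathrm{id}$. For $\gamma\in\pi$ we have $[\gamma_j,\gamma]=[\widetilde g_j,\gamma]\to\mathrm{id}$, so this commutator is eventually trivial. As $\pi$ is finitely generated, $g_j$ eventually centralizes $\hol(\pi)$, and is then trivial by \S\ref{ss-convex}. So $\Gamma$ is discrete.

A nontrivial element of $\Gamma$ with a fixed point in $Y$ fixes some $(o,c)\in\Omega\times\partial\Omega$. It has finite order, so it reverses the circle $\{o\}\times\partial\Omega$. Each of its lifts to $\Mt$ then has a fixed point, which is impossible for a deck transformation. So $M\to Y/\Gamma$ is a covering of closed manifolds.
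\end{proof}

\section{Graph Laminations and Their Flows}\label{s-graph}

Suppose that the leaves of a radial lamination $A$ are assigned hyperplanes $k=k(m)\not\ni p(m)$, continuously and equivariantly. The metric $\dist_m$ at $p(m)$ then gives a Euclidean norm $|\cdot|_m$ on the vectors of the affine chart $\PP-k$.

Suppose that the leaves are also assigned points $z=z(m)\in k$, continuously and equivariantly. We use affine coordinates $(u,v)\in\R^{d-1}\times\R$ on $\PP-k$ in which $z$ is the vertical direction. We write $e=(0,1)$, and $|u|_m$ for the quotient norm modulo $e$.

\begin{definition}[Graph Laminations]
These data form a \emph{graph lamination} if the following hold.
\begin{enumerate}
\item[(G1)] In suitable such coordinates, $p$ maps each leaf homeomorphically onto $\{v>f(u)\}$ for a continuous $f\colon\R^{d-1}\to\R$. The point $x(m)$ of the graph $H$ of $f$ that lies below $p(m)$ is continuous on $A$.
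\item[(G2)] $H$ contains no segment.
\item[(G3)] There is $\eta>0$ such that for all $m$, with origin at $x(m)$, the chords of $H$ over $\{|u|_m\leq\eta\}$ make an angle at least $\eta$ with $e$ for $|\cdot|_m$.
\item[(G4)] There is no line in $\R^{d-1}$ on which $f$ is globally Lipschitz.
\end{enumerate}
\end{definition}

\begin{theorem}[Rigidity]\label{thm-rigidity}
Any graph lamination is all of $\Mt$. There is an invariant strictly convex domain $\Omega$ with $C^1$ boundary such that every leaf has $c=z$, $H\cup\{z\}=\partial\Omega$ and $k=T_z\partial\Omega$.
\end{theorem}

\subsection{The Flow}
For $m\in A$, let $m_t\in L(m)$ be obtained by multiplying the height $v-f(u)$ by $\exp(t)$. This defines a continuous equivariant flow that preserves $x$. Write $|\cdot|_t$ for $|\cdot|_{m_t}$, and put the origin at $x(m)$. Since $|p(m)-x(m)|_m\asymp1$, we have $|e|_t\asymp\exp(-t)|e|_0$.

By (L2) and (G1), $H$ varies continuously with $m$, uniformly on compact sets. So (G2) and compactness give:
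\begin{enumerate}
\item[(U)] If $\eta/2\leq|u|_m\leq\eta$, then the convex hull of the arc of $H$ over $[0,u]$ has $|\cdot|_m$-diameter at most $C$ and contains a $2$-disc of radius $\delta$.
\end{enumerate}
In particular, this arc determines $|\cdot|_m$ on the plane that it spans, up to a bounded factor.

Fix $u\neq0$, and let $\Delta(t)$ be the diameter of the set of chord slopes of $s\mapsto f(su)$ on the interval $|su|_t\leq\eta$. In $|\cdot|_t$-orthonormal coordinates, this diameter is bounded above by (G3) and below by (U). Hence
\begin{equation}\label{eq-slopes}
\Delta(t)\asymp|u|_t/|e|_t .
\end{equation}

\begin{lemma}[Hyperbolicity]\label{lem-hyp}
Under {\rm(G1)--(G3)}, every vector $w$ satisfies $|w|_t\leq C\exp(-\kappa t)|w|_0$ for $t\geq0$. If {\rm(G4)} holds too, then $H$ is $C^1$, and every nonzero $w$ tangent to $H$ at $x(m)$ satisfies
\[
|e|_t/|w|_t\leq C\exp(-\kappa t)\,|e|_0/|w|_0\qquad(t\geq0).
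\]
\end{lemma}

\begin{proof}
Suppose $|u|_t=\eta$ and $|u|_0\leq2\eta$. The hull of the arc over $[0,u/2]$ is bounded at time $0$ and contains a vertical segment of length $\delta$ at time $t$. So $t$ is uniformly bounded. The quotient norm is therefore halved in uniform time, and the first claim follows from \S\ref{ss-cocycles}.

The intervals in \eqref{eq-slopes} now exhaust the line. So (G4) gives $|e|_t/|u|_t\to0$ for all $m$ and $u$. By \S\ref{ss-cocycles}, applied over the bundle of directions $u$, the decay is uniformly exponential, and $\R e$ has a continuous invariant complement $h(m)$. Vectors in $h(m)$ satisfy the stated inequality. By (G3) at $m_{-t}$, all chords close enough to $x(m)$ make an $|\cdot|_m$-angle at most $C\exp(-\kappa t)$ with $h(m)$. So $H$ is $C^1$ with tangent space $h(m)$.
\end{proof}

In negative time the vertical direction is thus dominant. That is,
\begin{equation}\label{eq-back}
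q\notin T_{x(m)}H\quad\Longrightarrow\quad\dist_{m_t}(q,z)\to0\ \text{ as }t\to-\infty,
\end{equation}
locally uniformly in $(m,q)$. Moreover, if $q$ is close enough to $z$ for $\dist_m$, it stays close for all $t\leq0$, uniformly in $m$.

A \emph{slice} of $H$ is its intersection with a projective plane $\Pi\ni z$ that is not contained in $k$. It is the graph of $f$ over a line. We will use twice that a $C^1$ plane arc whose tangent lines all pass through one point contains a segment.

It suffices to prove Theorem \ref{thm-rigidity} for minimal $A$, and we assume minimality from now on. We first check that $c=z$. If $c\neq z$ on some leaf, consider a slice by a plane through $c$. By (G2), there is $m$ in that leaf with $c\notin T_{x(m)}H$. By \eqref{eq-back} and recentring, $c=z$ at some point of $A$, and hence everywhere by minimality.

\subsection{Neighboring Leaves}
A \emph{tail} of $H$ is the part of a slice that lies over a half-line. Primes denote the data of a second leaf $L'$.

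\begin{lemma}[Tails]\label{lem-tails}
If a tail of $H$ converges in $\PP$, its limit is $z$. If $H$ and $H'$ have a common tail, then $z=z'$.
\end{lemma}

\begin{proof}
Choose $m$ so that the tail starts at $x(m)$. If it converges to a point other than $z$, then $f(su)=as+o(s)$ as $s\to+\infty$, for some $a\in\R$. The hull of the arc over $0\leq s\leq\eta/|u|_t$ then has vertical thickness $o(|e|_t/|u|_t)$ at time $t$. This tends to $0$, contradicting (U).

Now suppose $z\neq z'$, and let a common tail span the plane $\Pi$. It accumulates only on $k\cap k'\cap\Pi$. If the lines $k\cap\Pi$ and $k'\cap\Pi$ were distinct, it would converge, and its limit would be both $z$ and $z'$. So the two charts induce the same affine structure on $\Pi$.

Choose $m'\in L'$ with $x(m')=x(m)$. For each $t$, take the initial arc of the tail whose horizontal length at $m_t$ is $\eta$. Choose $t'$ so that its horizontal length at $m'_{t'}$, measured modulo the direction $z'$, is also $\eta$. By (U), the norms at $m_t$ and $m'_{t'}$ are uniformly comparable on $\Pi$. Consider the angle between the direction $z'$ and the tangent to the tail at $x(m)$. In the first norm it tends to $0$ as $t\to+\infty$, by Lemma \ref{lem-hyp}. In the second it is at least $\eta$. This is a contradiction.
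\end{proof}

Let $L$ and $L'$ be leaves with $z\neq z'$. Let $W(L,L')$ be the set of $y\in H$ such that $z'\notin T_yH$ and
\begin{equation}\label{eq-asymptotic}
s_{m_t}\big(p(m_t),\,p(m_t)z'\big)\in L'\quad\text{for all }t\ll0,
\end{equation}
where $m\in L$ has $x(m)=y$. These points are defined by \eqref{eq-back}, and their distance to $m_t$ tends to $0$. By the remark after \eqref{eq-back} and shadowing, there is $\varepsilon_0>0$ such that
\begin{equation}\label{eq-near}
x(m)\in W(L(m),L(m'))\quad\text{whenever $m,m'\in A$ are $\varepsilon_0$-close and $z(m)\neq z(m')$.}
\end{equation}

\begin{lemma}[Shared Boundaries]\label{lem-neighbors}
Suppose $W=W(L,L')$ is nonempty. Then $W\subset H'$, $z'\in H$ and $T_{z'}H=k'$. Furthermore, $W$ is a union of components of $H-\{z'\}$.
\end{lemma}

\begin{proof}
By shadowing and the local uniformity in \eqref{eq-back}, $W$ is open and closed in $\{y\in H:z'\notin T_yH\}$.

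Let $y\in W$, and call $n_t$ the points in \eqref{eq-asymptotic}. By uniform continuity, $\dist_{m_t}(k',k)$ and $\dist_{m_t}(x(n_t),y)$ tend to $0$. The first gives $y\notin k'$. The second, with Lemma \ref{lem-hyp}, gives $x(n_t)\to y$. So $y\in H'$. By invariance of domain $W$ is open in $H'$, and the tangent hyperplanes of $H$ and $H'$ agree on $W$.

Let $\Pi$ be a plane through $z$, $z'$ and a point of $W$. The component $I$ of this point in $W\cap\Pi$ is an open subarc of both slices. Its ends are of two possible kinds.
\begin{enumerate}
\item The end converges to some $y\in H$. Then $z'\in T_yH$. So $y\notin H'$, as otherwise $T_yH'=T_yH$ would contain $z'$. The end is therefore a tail of $H'$, and $y=z'$ by Lemma \ref{lem-tails}.
\item The end is a tail of $H$. By Lemma \ref{lem-tails} it is not a tail of $H'$. So it converges to a point of $H'$, and this point is $z$.
\end{enumerate}
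The two ends of a subarc of a slice cannot converge to the same point of that slice. So $I$ has one end of each kind. Thus $z'\in H$, and $W$ is the graph of $f$ over an open cone whose apex is the $u$-coordinate of $z'$.

If $W$ had a frontier point in $H-\{z'\}$, its frontier would contain a whole half-slice issuing from $z'$. All tangent lines of this half-slice would pass through $z'$, contradicting (G2).

Finally, as $y\in I$ tends to $z'$ it runs along a tail of $H'$, so the line $z'y$ converges to $k'\cap\Pi$. These limits span $T_{z'}H$, and hence $T_{z'}H=k'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rigidity}}\leavevmode

\emph{Step 1: $z(m)$ is never isolated in $Z_m$.} By (L3), the points where it is isolated form an open invariant union of leaves. If this is nonempty it is $A$, and $A/\pi_1M$ is a closed $d$-manifold. The flow is $C^1$ on it. For the volume given by the norms $|\cdot|_m$, the Jacobian at time $t$ is comparable to the determinant of the quotient norm $|u|_t$ relative to $|u|_0$. This tends to $0$ uniformly, which is impossible for diffeomorphisms of a closed manifold.

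\emph{Step 2: $A=\Mt$.} By Step 1, \eqref{eq-near} and Lemma \ref{lem-neighbors}, each $m\in A$ has an $\varepsilon_0$-close $m'\in A$ with $z(m')\notin k(m)$. By compactness, $m'$ can be chosen with $|z(m')-x(m)|_m<C$.

Fix a leaf $L$. For $y\in H$, let $N(y)\subset H$ be the set of centres of the leaves $L'$ with $y\in W(L,L')$. Applying the last paragraph at $m_t$ as $t\to-\infty$ shows that
\begin{equation}\label{eq-dense}
y\in\overline{N(y)}\qquad\text{for all }y\in H.
\end{equation}
Also $N(y)$ is closed in $H-T_yH$, because $A$ is closed, $z$ is continuous and \eqref{eq-back} is locally uniform.

Choose an open ball $O\subset H$ and points $y_1,y_2\in H-O$, on opposite sides of $O$ if $d=2$. For $z'\in O$, every component of $H-\{z'\}$ contains $y_1$ or $y_2$. So Lemma \ref{lem-neighbors} gives $N(y)\cap O\subset N(y_1)\cup N(y_2)$ for all $y$. By \eqref{eq-dense}, some $N(y_i)$ is somewhere dense. By (G2), $H\cap T_{y_i}H$ is nowhere dense in $H$. So $N(y_i)$ contains a closed $(d-1)$-disc.

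Take $m\in L$ with $x(m)=y_i$ and $t\ll0$. The points $s_{m_t}(q,qz')$, for $q$ near $p(m_t)$ and $z'$ in this disc, form an embedded $(2d-1)$-ball in $A$. So $A$ has interior. By (L3) and invariance of domain, $m$ is an interior point exactly when $Z_m$ is a $(d-1)$-manifold near $z(m)$. The interior is thus a union of leaves. By minimality $A$ is open, and so $A=\Mt$.

\emph{Step 3: $\widehat H=H\cup\{z\}$ does not depend on the leaf.} Take a small closed transversal disc whose points are $\varepsilon_0$-close to each other. The map $z$ embeds it onto a disc $D\subset\PP$, and we may assume that $x\notin D$ on it. Let $L$ be a leaf through it with centre $z\in\Int D$.

By \eqref{eq-near} and Lemma \ref{lem-neighbors}, $D-\{z\}$ is contained in $H\cong\R^{d-1}$. It is closed in $H$, has compact frontier, and has as many ends as $H$. So it contains the complement of a compact subset of $H$. Hence $\widehat H$ is an embedded sphere in which $D$ is a neighborhood of $z$.

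For a second such leaf $L'$, the sphere $\widehat H'$ contains $D$ and the component of $H-\{z'\}$ that is not contained in $D$. These two sets cover $\widehat H$. So $\widehat H\subset\widehat H'$, and equality holds by symmetry. As $\Mt$ is connected, $\widehat H$ is constant, and it is therefore invariant.

\emph{Step 4: Convexity.} The sphere $\widehat H=H\cup H'$ is $C^1$. Each hyperplane $k$ meets it only at the corresponding centre $z$, and is tangent there by Lemma \ref{lem-neighbors}. For some $z\in\Int D$, the disc $D$ lies on one side of $k$ near $z$. This is automatic if $d\geq3$; if $d=2$, take a point of $D$ farthest from its chord. Moving this $k$ slightly gives a hyperplane disjoint from $\widehat H$.

In the resulting affine chart every $k$ supports $\widehat H$, because $H$ is connected. Centres are dense in $\widehat H$ by \eqref{eq-dense}. So $\widehat H$ lies in the boundary of its convex hull, and equals that boundary since both are $(d-1)$-spheres. The interior $\Omega$ of the hull is strictly convex by (G2). \qed

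\section{The Classification of Concave Foliations}\label{s-concave}

Let $A$ be a minimal radial lamination whose leaves develop onto concave domain lifts, injectively if $d\geq3$. We show that $A$ is a graph lamination. The steps are:
\begin{enumerate}
\item The moving metrics are controlled by the convex sets that the leaves omit.
\item For $d=2$, the developing map is injective on leaves.
\item The omitted convex sets vary continuously, and are epigraphs of strictly convex functions.
\end{enumerate}

\subsection{The Omitted Convex Sets}
Let $B(m)=p(L(m))$, and let $k(m)$ be the unique hyperplane disjoint from it. In the chart $\PP-k(m)$, the complement $K(m)$ of $B(m)$ is closed, convex and unbounded. It has interior and contains no line.

By (L2), if $m_j\to m$, then a limit of points outside $B(m_j)$ lies outside $B(m)$. So $k$ is continuous, and the norms $|\cdot|_m$ of \S\ref{s-graph} are defined. Call a limit of $K(m_j)$, for Hausdorff convergence on compact subsets of the chart, a \emph{limit body} at $m$. Limit bodies are convex subsets of $K(m)$, and $K(m)$ is one of them. By (L2), their collection depends only on the leaf.

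For a limit body $K'$ and $o\in\Int K'$, let $\|\cdot\|_o$ be the norm with unit ball $\{w:o\pm w\in K'\}$.

\begin{lemma}[Anchors]\label{lem-anchor}
There is $R>1$ such that every limit body $K'$ at every $m\in A$ has an interior point $o$ with
\[
|o-p(m)|_m\leq R,\qquad R^{-1}\|\cdot\|_o\leq|\cdot|_m\leq R\,\|\cdot\|_o .
\]
\end{lemma}

We call $o$ an \emph{anchor} of $m$. With $\lambda=R^{-2}$, it satisfies
\begin{equation}\label{eq-anchor}
o\pm\lambda(o-p(m))\in K'.
\end{equation}

\begin{proof}
For an open set $O\subset\PP$, the set $F_O=\{m\in A:O\cap B(m)=\emptyset\}$ is closed. Countably many of these, with $O\neq\emptyset$, cover $A$. By Baire's theorem one has interior. The union of the interiors of all the $F_O$ with $O\neq\emptyset$ is invariant, and is a union of leaves by (L2). So it is $A$.

By compactness, every limit body at $m$ therefore contains a $|\cdot|_m$-ball of uniform radius whose centre $o$ is at bounded distance from $p(m)$. It remains to bound $|w|_m$ when $o\pm w\in K'$. If there were no bound, recentring would produce a line in some $K(m_\infty)$.
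\end{proof}

\subsection{Injectivity on Leaves}
Recall that a \emph{recession direction} of a closed convex set is the direction of a ray contained in it. For a planar convex set, an \emph{asymptote} is a line parallel to a recession direction that lies over an endpoint of the projection of the set along that direction.

\begin{proposition}\label{prop-injective}
If $d=2$, then $p$ maps each leaf $L$ homeomorphically onto $B$.
\end{proposition}

\begin{proof}
Fix a Euclidean norm on the chart of $L$. Call a point $q$ \emph{regular} if the norms $|\cdot|_m$ are bounded above for $m\in L$ with $p(m)$ near $q$. By (L1), $p$ is a covering over the regular points of $B$, and no point of $\partial K$ is regular. As $B$ is simply connected, it suffices to show that all its points are regular.

Let $K'$ be a limit body. By \eqref{eq-anchor} and convexity:
\begin{enumerate}
\item[$(*)$] If the segment from $p(m)$ to an anchor $o$ passes through the centre of a disc of radius $r$ in $K'$, then $K'$ contains the disc of radius $\lambda r/2$ about $o$. So $|\cdot|_m$ is bounded above in terms of $r$.
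\end{enumerate}

\emph{Step 1: Irregular points.} Let $q\notin K'$, and suppose that $p(m_j)\to q$ while the norms $|\cdot|_{m_j}$ have no bounded subsequence. After passing to a subsequence, the anchors $o_j\in K'$ converge or tend to infinity.

If $o_j\to o$, then $o\in\partial K'$. By \eqref{eq-anchor}, $o$ is interior to a segment of $\partial K'$ whose line passes through $q$.

Otherwise $o_j$ tends to infinity in a recession direction, which we take to be vertically upward. We claim that $q$ lies on an asymptote. If $u(q)$ is interior to $u(K')$, the vertical ray from $q$ meets $\Int K'$, and $(*)$ gives a contradiction. If $u(q)\notin\overline{u(K')}$, say $u(q)<0=\inf u(K')$, then \eqref{eq-anchor} gives $u(o_j)\geq2r$ for a fixed $r>0$. The segments $[p(m_j),o_j]$ cross the line $u=r$ at heights tending to $+\infty$, and $(*)$ again gives a contradiction.

\emph{Step 2: No $K(m)$ has an asymptote.} Suppose that the upward direction is a recession direction of $K$ and that $\inf u(K)=0$. A non-vertical supporting line gives $v\geq-C_0(1+u)$ on $K$.

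For $a>1$ put $r=\lambda/(2a)$. Suppose $p(m)=(u_p,v_p)$ with $-a\leq u_p\leq-1/a$ and $v_p\geq0$, and let $o=(u_o,v_o)\in K$ be an anchor. Then $u_o\geq\lambda|u_p|\geq2r$ by \eqref{eq-anchor}. The segment $[p(m),o]$ crosses $u=r$ at
\[
y=(1-\mu)p(m)+\mu o,\qquad\mu=\frac{r+|u_p|}{u_o+|u_p|}.
\]
Here $1-\mu\geq\lambda/4$ and $\mu u_o\leq2a$, so $v(y)\geq\lambda v_p/4-C_0(1+2a)$. For large $v_p$, the disc of radius $r/2$ about $y$ thus lies in $K$. By $(*)$, some half-strip $D_a=[-a,-1/a]\times[v_a,\infty)$ consists of regular points.

Since $y\in K$, (L1) also gives $\mu\geq\delta$, and so $u_o\leq C|u_p|$. The dual norm of $du$ at $m$ is at most $Ru_o$. Hence $\log|u|$ is Lipschitz along paths in $L$ over $D_a$, with a constant independent of $a$.

Lift the ray $(-1,t)$, $t\gg0$, to a path $n_t$ in $L$. It leaves every compact set. Given $\Lambda$, take $a$ so large that a path of length $\Lambda$ from $n_t$ can leave its sheet over $D_a$ only through the bottom edge. That edge is compact. So for large $t$ we have $u<0$ on the leafwise $\Lambda$-ball about $n_t$.

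The line $u=0$ separates $p(n_t)$ from its anchor, so it stays at bounded $|\cdot|_{n_t}$-distance. Recentre a sequence $n_{t_j}$ with $t_j\to\infty$. By (L2), $B(m_\infty)$ lies in a half-plane. This contradicts concavity.

\emph{Step 3.} Suppose $q\in B$ is irregular. By Steps 1 and 2, the anchors $o_j\in K$ converge to an interior point of an edge $F$ of $K$. Put $F$ on the line $v=0$, with $v\geq0$ on $K$. Then $\|(u,v)\|_{o_j}$ is comparable to $|u|+|v|/v(o_j)$, independently of $j$. After $v$ is divided by $v(o_j)$, the set $K$ converges to $F\times[0,\infty)$.

Recentring $m_j$ therefore gives a polygonal limit body at some $m_\infty$. Points of $\partial K(m_\infty)$ are irregular, so Step 1 applied to this body confines them to finitely many lines. Then $K(m_\infty)$ is an unbounded polygon and has an asymptote, contradicting Step 2.
\end{proof}

\subsection{The Shape of the Leaves}
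From now on $d$ is arbitrary, and $p\colon L\to B$ is a homeomorphism for every leaf.

\begin{lemma}[Shrinking at the Boundary]\label{lem-shrink}
If $m_j\in L$ and $p(m_j)\to y\in\partial K$, then the unit balls of $|\cdot|_{m_j}$ shrink to $\{0\}$. Consequently $K(m)$ is continuous in $m$.
\end{lemma}

\begin{proof}
The $m_j$ leave every compact subset of $L$. So points at bounded leafwise distance from $m_j$ cannot have projections that converge in $B$.

If the unit balls were unbounded, a subsequence would have vectors $w_j\to w\neq0$ with $|w_j|_{m_j}\to0$. As $K$ contains no line, $y+sw\in B$ for some $s$. By (L1), the points $p(m_j)+sw_j$ contradict the first paragraph.

So after recentring, the maps $\hol(\gamma_j)^{-1}$ subconverge on the chart of $m_\infty$ to an affine map $\psi$. It is not invertible, since otherwise (L1) would give $y\in B$. Its fibres thus contain lines, and so meet $B(m_\infty)$. By (L2) and the first paragraph, the image of $\psi$ misses $B$. This image is then an affine subspace contained in $K$, hence a point. This proves the first claim.

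For any limit body $K'$, the anchors of $m_j$ now converge to $y$. So $\partial K\subset K'\subset K$. Since $K$ is the convex hull of its boundary, $K'=K$.
\end{proof}

By continuity of $K$ and a partition of unity, there is a continuous equivariant choice of $o(m)\in\Int K(m)$. By compactness it is an anchor, after increasing $R$. On each leaf it defines a map $o\colon B\to\Int K$.

\begin{lemma}\label{lem-onto}
The map $o\colon B\to\Int K$ is surjective. It extends by the identity on $K$ to a continuous proper self-map of the chart.
\end{lemma}

\begin{proof}
The extension is continuous by Lemma \ref{lem-shrink}. It is proper by \eqref{eq-anchor}, because $K$ contains no line. It is not surjective, so it has degree $0$. If some point of $\Int K$ had no preimage in $B$, the degree would be $1$.
\end{proof}

\begin{proposition}\label{prop-concave-graph}
$A$ is a graph lamination with $H=\partial K$.
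\end{proposition}

\begin{proof}
Suppose $\partial K$ contains a segment $[y-w,y+w]$. Let $o_j\to y$ along a segment from an interior point of $K$. Then $\|w\|_{o_j}$ is bounded. By Lemma \ref{lem-onto}, $o_j=o(m_j)$ with $p(m_j)\to y$. This contradicts Lemma \ref{lem-shrink}. So no $\partial K(m)$ contains a segment.

Consider a plane section of $K$ through $o\in\Int K$. We claim that it has at most one recession direction and no asymptote. If it has two recession directions, take $w$ between them. Then $\|\cdot\|_{o+tw}$ is comparable to $t^{-1}$ times a fixed norm, and the rescaled sections converge to the recession cone. If it has an asymptote, take $w$ to be the corresponding recession direction, and make it vertical. Then $\|(u,v)\|_{o+tw}$ is comparable to $|u|+|v|/t$, and the rescaled sections converge to a half-strip or a quadrant. The points $o+tw$ are anchors by Lemma \ref{lem-onto}. So in both cases, recentring gives a segment in some $\partial K(m_\infty)$. This proves the claim.

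Thus $K$ has a unique recession direction $z\in k$, and its projection along $z$ is onto. So $\partial K$ is the graph of a strictly convex function on $\R^{d-1}$. Reversing $v$ puts $B$ above the graph. Continuity of $K$ gives continuity of $z$ and $x$, and with convexity and compactness it gives (G3). A globally Lipschitz restriction to a line would give a second recession direction, so (G4) holds.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm-concave}]
Apply Proposition \ref{prop-concave-graph} and Theorem \ref{thm-rigidity} to a minimal sublamination of the foliation. Each leaf has centre $c\in\partial\Omega$ and projects onto a component of $\PP-(\partial\Omega\cup T_c\partial\Omega)$. This component is concave, so it is not $\Omega$. Hence $(p,c)$ takes values in $Y^+_\Omega$, and Proposition \ref{prop-recognize} applies.
\end{proof}

\section{The Classification of Curved Foliations}\label{s-curved}

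Let $M$ have a curved radial foliation with centre map $c$. A \emph{$\beta$-leaf} is a component of a fibre of the map $\ell$ on $\Mt$. It lies in a leaf of the foliation, and $p$ maps it homeomorphically onto an interval of the affine line $\ell-\{c\}$. The steps are:
\begin{enumerate}
\item If a $\beta$-leaf travels far in this affine line, its speed becomes large.
\item No $\beta$-leaf maps onto a bounded interval.
\item Some $\beta$-leaves map onto half-lines. These form a graph lamination whose centres are the finite endpoints.
\end{enumerate}

\subsection{Arcs of Centres}
We may take $\varepsilon$ in (L3) so small that
\begin{equation}\label{eq-secants}
\text{all lines through two points of $Z_m$ stay uniformly far from $p(m)$.}
\end{equation}
Indeed, if $y\neq y'$ lie in $Z_m$ and $q\in yy'$ is close to $p(m)$, then $s_m(q,yy')$ has both $y$ and $y'$ as its centre.

Fix a $\beta$-leaf $m_t$, $t\in\R$, parameterized by arc length, with line $\ell$ and centre $c$. Fix a plane $\Pi\supset\ell$. Use affine coordinates $(\sigma,w)$ on $\Pi-\ell$ in which $c$ is the direction of the $w$-axis. Points of $\ell-\{c\}$ are then slopes $dw/d\sigma$. Let $p_t\in\R$ be the slope of $p(m_t)$, and arrange that
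\[
\theta(t)=dp_t/dt>0 .
\]
The ratio $\theta(t)/\theta(0)$ does not depend on the coordinates, and is continuous in $t$ and in the point $m_0$ with its direction. So $\theta(t')\asymp\theta(t)$ when $|t-t'|\leq1$.

The inner product at $m_t$ gives a Euclidean norm on $\Pi-\ell$. In it, the directions $p(m_t)$ and $c$ make a uniformly positive angle. So for some $\omega(t)>0$, it is uniformly comparable to
\begin{equation}\label{eq-norm}
(\sigma,w)\longmapsto\frac{|\sigma|}{\omega(t)}+\frac{|w-p_t\sigma|}{\omega(t)\theta(t)} .
\end{equation}

An \emph{arc of centres} is a compact arc $J\ni c$ contained in some $Z_{m_t}\cap\Pi$. Let $\Sl(J)\subset\ell$ be the closure of the set of points where its secants meet $\ell$. This set is connected and contains $c$.

We say $J$ is \emph{carried} at time $t$ if there is a path $y\mapsto m_t^y$ in $\Mt$, for $y\in J$, with $m_t^c=m_t$, $p(m_t^y)=p(m_t)$ and $c(m_t^y)=y$. Such a path is unique, and its length is the \emph{size} of $J$ at time $t$. By shadowing, $J$ is then carried at nearby times, with continuously varying size.

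Fix a small $\eta>0$, so that carried arcs of size at most $2\eta$ lie in $Z_{m_t}$. By \eqref{eq-secants}, the curve $Z_{m_t}\cap\Pi$ has an \emph{upper} and a \emph{lower} branch at $c$. On these, $\sigma$ is bounded and $w\to+\infty$ or $w\to-\infty$, respectively, as one approaches $c$. Let $J_t$ be the upper arc with endpoint $c$ that has size $\eta$ at time $t$. It is divided by length into an \emph{inner half}, containing $c$, and an \emph{outer half}.

By curvedness and compactness, a subarc of $Z_{m_t}\cap\Pi$ of definite size has three secants in uniformly general position. With \eqref{eq-secants} and \eqref{eq-norm}, this gives:
\begin{enumerate}
\item[(F1)] If $J$ has size at least $\eta'$ at time $t$, then $\Sl(J)$ comes within $C(\eta')\theta(t)$ of $p_t$. If it has size at most $2\eta$, then $p_t\notin\Sl(J)$. The distance from $p_t$ to $\Sl(J)$, divided by $\theta(t)$, tends to infinity uniformly as the size tends to $0$.
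\item[(F2)] $\osc_{J_t}\sigma\leq C\omega(t)$. On a subarc of $J_t$ of size at least $\eta'$, we have $\osc\sigma\geq\delta(\eta')\omega(t)$.
\item[(F3)] The outer half of $J_t$ stays uniformly far from $\ell$. So on it, $\osc w\leq C\omega(t)(\theta(t)+|p_t|)$.
\end{enumerate}

\begin{lemma}[Transport]\label{lem-transport}
Let $T$ be a compact interval with $p_t\notin\Sl(J)$ for all $t\in T$. If $J$ is carried at one time in $T$, it is carried at all of them.
\end{lemma}

\begin{proof}
The set of times at which $J$ is carried is open. Let $t_1\in T$ be an endpoint of one of its components, approached from within $T$. If the size of $J$ is at most $\eta$ at times tending to $t_1$, then at these times $m^y_t=s_{m_t}(p(m_t),p(m_t)y)$. These paths converge, so $J$ is carried at $t_1$.

Otherwise, for $t$ near $t_1$, each $m_t^y$ lies on a subpath of length $\eta$. So three secants of $J$ are in uniformly general position for the metric at $m_t^y$. They cut $\Pi$ into four triangles, one of which contains $p(m_t)$. The Hilbert metric of this triangle dominates the metric at $m_t^y$, up to a uniform factor. The triangle also contains a ball of fixed radius about $p(m_t)$ for a fixed metric on $\Pi$, since all secants of $J$ avoid such a ball. By (L1), the paths $t\mapsto m_t^y$ have uniformly bounded speed. They converge as $t\to t_1$, uniformly in $y$, so again $J$ is carried at $t_1$.
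\end{proof}

\subsection{The $\beta$-Leaves}

\begin{lemma}[Growth]\label{lem-growth}
There is a uniform $R$ such that $p_{t_2}-p_{t_1}\leq R\max_{[t_1,t_2]}\theta$ for all $t_1<t_2$.
\end{lemma}

\begin{proof}
Suppose that $p_t$ traverses $[-\Lambda,\Lambda]$ with $\theta\leq1$. We obtain a contradiction when $\Lambda$ exceeds a uniform constant.

Consider the times with $|p_t|\leq\Lambda/4$. Take the longest upper arc that is carried with size at most $\eta$ at all of them. It equals $J_{\tau_0}$ for one such time $\tau_0$. By (F1), $\Sl(J_{\tau_0})$ avoids $[-\Lambda/4,\Lambda/4]$ and comes within $C$ of $p_{\tau_0}$. So $p_{\tau_0}$ is within $C$ of $\pm\Lambda/4$. After reversing $t$ and $\sigma$ if necessary, we may assume $0\leq p_{\tau_0}\leq\Lambda/4$.

Call $\tau\geq\tau_0$ a \emph{record} if $\Sl(J_\tau)$ avoids $[-\Lambda/4,p_\tau]$. Thus $\tau_0$ is a record. Let $\tau_i$ be a record. By (F1), the inner half of $J_{\tau_i}$ has a slope within $C_1\theta(\tau_i)$ of $p_{\tau_i}$, and this slope must be to the right of $p_{\tau_i}$. While the inner half has size at most $\eta$, $p_t$ cannot reach any of its slopes. So if $p_{\tau_i}\leq\Lambda-C_1$, there is a first time $\tau_{i+1}>\tau_i$ at which its size is $\eta$. Then $\tau_{i+1}$ is a record, $J_{\tau_{i+1}}$ is the inner half of $J_{\tau_i}$, and
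\begin{equation}\label{eq-step}
p_{\tau_{i+1}}-p_{\tau_i}\leq C_1\theta(\tau_i).
\end{equation}

We claim that there is a uniform $N$ with the following property, for large $\Lambda$. If $p_{\tau_i}\leq\Lambda/2$, then $\theta(\tau_j)>2\theta(\tau_i)$ for some $j$ with $i<j\leq i+N$. This proves the lemma. Indeed, by \eqref{eq-step} and $\theta\leq1$, successive doublings advance $p_t$ by at most $4C_1N$ in total. So they never stop, which contradicts $\theta\leq1$.

Suppose the claim fails at $i$. Renumber so that $i=0$, and change coordinates so that $p_{\tau_0}=0$ and $\theta(\tau_0)=\omega(\tau_0)=1$. This expands slopes, so $\Sl(J_{\tau_0})$ still avoids $[-\Lambda/4,0]$. Hence both $w$ and $\sigma+4w/\Lambda$ increase along $J_{\tau_0}$ towards $c$. For $j\leq N$ we have $\theta(\tau_j)\leq2$ and $0\leq p_{\tau_j}\leq2C_1j$.

Let $P_j$ be the outer half of $J_{\tau_j}$, and let $\omega_j=\omega(\tau_j)$. By (F2) and (F3),
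\[
\osc_{P_j}\sigma\geq\delta\omega_j,\qquad\osc_{J_{\tau_j}}\sigma\leq C\omega_j,\qquad\osc_{P_j}w\leq C(1+j)\omega_j .
\]
Add up the increments of $\sigma+4w/\Lambda$ over the consecutive arcs $P_l,\dots,P_{N-1}$. When $\Lambda$ is large compared with $N$, the terms in $w$ are absorbed, and we get
\[
\omega_l+\dots+\omega_{N-1}\leq C\omega_l\qquad(0\leq l<N),
\]
with $C$ independent of $N$. So $\omega_j\leq C\exp(-\kappa j)$ for $j<N$.

The oscillation of $w$ on $P_0\cup\dots\cup P_{N-2}$ is therefore bounded independently of $N$. So at time $\tau_0$, the outer endpoint of $J_{\tau_{N-1}}$ is uniformly far from $\ell$, and this arc has definite size. By (F2) at times $\tau_0$ and $\tau_{N-1}$,
\[
\delta\leq\osc_{J_{\tau_{N-1}}}\sigma\leq C\exp(-\kappa N).
\]
This fails for large $N$.
\end{proof}

\begin{lemma}\label{lem-unbounded}
The function $p_t$ is unbounded on every $\beta$-leaf.
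\end{lemma}

\begin{proof}
Suppose that $p_t$ increases from $0$ to $1$. Then $\theta\to0$ at both ends. Choose $t_j^+\to+\infty$ with $\theta(t^+_j)=\max_{t\geq t^+_j}\theta(t)$. Lemma \ref{lem-growth} gives $1-p_{t^+_j}\leq R\theta(t^+_j)$.

Let $E_j^+$ be the arc whose upper and lower parts each have size $\eta'$ at time $t_j^+$. For a small fixed $\eta'$, (F1) shows that $\Sl(E^+_j)$ avoids $[p_{t^+_j},1]$. By Lemma \ref{lem-transport} and (F1), $E^+_j$ is carried at all later times, with size tending to $0$. So we may assume that each $E^+_j$ lies in the interior of $E^+_{j+1}$. Define $t^-_j\to-\infty$ and $E^-_j$ in the same way, so that $0\notin\Sl(E^-_j)$. Let $U^\pm$ be the union of the upper parts of the $E^\pm_j$.

We claim that one of $U^+,U^-$ is an initial part of the other. By (L3) they agree near $c$. If the claim fails, their maximal common initial part is a compact arc $J$, ending at a point $y$ that is interior to $E_j^+$ and $E_j^-$ for large $j$. The connected set $\Sl(J)$ contains $c$ and avoids $0$ and $1$, so it avoids $[0,1]$. By Lemma \ref{lem-transport}, the points $m_t^y$ for $t^-_j\leq t\leq t^+_j$ form a path in one leaf. By (L3), $U^+$ and $U^-$ agree beyond $y$, a contradiction.

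By symmetry, assume $U^+\subset U^-$. Since $E^-_j$ has no secant of slope $0$, the function $w$ is injective on $E^-_j-\{c\}$. So $w$ is monotone on $U^-$, and is bounded below there by its values on the lower part of $E^-_1$. In the same way, $w-\sigma$ is monotone and bounded below on $U^+$. Hence $\sigma$ converges at the open end of $U^+$.

The outer halves of the upper parts of the $E^+_j$ run out to this end, so the oscillation of $\sigma$ on them tends to $0$. But by (F2), it is at least a uniform multiple of the oscillation on the upper part of $E^+_1$, which is positive. This is a contradiction.
\end{proof}

Let $A$ be the set of points whose $\beta$-leaf maps onto a half-line of $\ell-\{c\}$. For $m\in A$, let $z(m)$ be the finite endpoint, and orient the $\beta$-leaf towards it.

\begin{lemma}[Half-Lines]\label{lem-halflines}
$A$ is nonempty and closed, $z$ is continuous, and $z-p_t\asymp\theta(t)$ on $A$. In particular, $z-p_t$ decays exponentially at a uniform rate.
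\end{lemma}

\begin{proof}
By Lemmas \ref{lem-growth} and \ref{lem-unbounded}, $\theta$ is unbounded on every $\beta$-leaf. It follows that
\begin{equation}\label{eq-quasiconvex}
\theta(t)\leq C\max\{\theta(t_1),\theta(t_2)\}\qquad(t_1\leq t\leq t_2).
\end{equation}
Otherwise, recentring at the maxima of $\theta$ on a sequence of such intervals would give a $\beta$-leaf with $\theta\leq\theta(0)$.

On any $\beta$-leaf, take times $t_j$ tending to $+\infty$ or to $-\infty$ at which $\theta$ attains its maximum between $0$ and $t_j$. Recentring gives a ray on which $\theta$ is bounded. By Lemma \ref{lem-growth}, $p_t$ converges along this ray, so $A\neq\emptyset$.

On $A$ we have $\theta(t)\to0$ as $t\to+\infty$. So \eqref{eq-quasiconvex} gives $\theta(t)\leq C\theta(0)$ for all $t\geq0$. Conversely, by Lemma \ref{lem-growth}, this closed condition implies that $m_0\in A$ and $z-p_0\leq RC\theta(0)$. So $A$ is closed. The inequality $z-p_0\geq p_1-p_0\geq\delta\theta(0)$ is clear. Since $\theta=dp_t/dt$, the convergence $p_t\to z$ is uniformly exponential, and so $z$ is continuous.
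\end{proof}

\subsection{The Endpoint Lamination}

\begin{proposition}\label{prop-curved-graph}
$A$ is a graph lamination, with centre map $z$ and with $x=c$.
\end{proposition}

\begin{proof}
\emph{Contraction.} On $A$, the points $c$, $p$ and $z$ are uniformly separated. We claim that the metrics $\dist_{m_t}$ contract $T_c\PP$ exponentially. On $T_c\ell$, the factor is comparable to $(z-p_t)/(z-p_0)$. The quotient $T_c\PP/T_c\ell$ is identified, with comparable norms, with the tangent space at $\ell$ to the space of lines through $z$.

Fix $\Pi$, and let $E$ be the arc whose upper and lower parts have a small uniform size at time $0$. By (F1), we may assume $\Sl(E)$ is at distance at least $\theta(0)$ from $[p_0,z]$. By Lemma \ref{lem-transport} and (F1), its size tends to $0$ uniformly as $t\to+\infty$. The lines from $z$ to $E$ form an interval about $\ell$. This interval contains a ball of uniform radius at time $0$, and its diameter at time $t$ tends to $0$. Comparing both metrics with its Hilbert metric at $\ell$ shows that the quotient is uniformly contracted. The claim follows from \S\ref{ss-cocycles}.

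By \S\ref{ss-cocycles} again, there is a continuous equivariant hyperplane $k(m)\not\ni c(m)$ that is constant along $\beta$-leaves. The points outside $k$ are exactly those that converge to $c$ for $\dist_{m_t}$ as $t\to+\infty$, and they do so locally uniformly. In particular $z\in k$.

\emph{The leaves.} Work in the chart $\PP-k$, with $z$ vertical. For $y$ in the chart, translate the flags $\dev(m_t)$ by the vector $y-c$ and lift them by $s_{m_t}$ for large $t$. This gives a $\beta$-ray over the line $yz$ that is asymptotic to $m_t$ and whose projection converges to $z$. Its centre is close to $c$ for $\dist_{m_t}$, so it lies in the chart. The ray therefore lies in $A$ and has the same $z$. Being asymptotic to $m_t$, it also has the same $k$.

Its $\beta$-leaf depends only on the line $yz$, and does so continuously. The union $L$ of these $\beta$-leaves is a connected open subset of $\dev^{-1}(\Sigma_z)$. The map $p$ sends $L$ homeomorphically onto the region above the continuous graph $H=c(L)$. Every point of $L$ gives the same set $L$. So these sets partition the closed set $\{m'\in A:z(m')=z\}$, and each is a component of $\dev^{-1}(\Sigma_z)$. Thus $(A,z)$ is a radial lamination satisfying (G1).

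A uniform neighborhood of $c(m)$ in $H$ coincides with a uniform neighborhood in the centre hypersurface $Z_m$ of the original foliation. So curvedness gives (G2), and \eqref{eq-secants} gives (G3).

\emph{Property {\rm(G4)}.} Suppose that a slice $H\cap\Pi$ through $c=c(m)$ is globally Lipschitz. Fix a Euclidean norm on $\Pi-k$. By \eqref{eq-slopes} and (G3), the norms $|\cdot|_{m_t}$ on this plane have bounded eccentricity for large $t$.

Let $\mathcal Z\subset k\cap\Pi$ be the set of points $z(m')\in\Pi$, for $m'\in A$ with the same $c$, $k$ and $H$ as $m$. By (U), the norms along the ray of such an $m'$ are determined, up to a uniform factor, by arcs of $H\cap\Pi$ starting at $c$. The same holds for $m$. So their eccentricity is eventually bounded by a constant independent of $m'$.

Hence there is $\delta>0$ with the following property. If $z''\in k\cap\Pi$ makes an angle less than $\delta$ with $z(m')$, then rotating $\dev(m'_t)$ about $c$ onto the line $cz''$ moves it a small $\dist_{m'_t}$-distance, for all large $t$. Lifting by $s_{m'_t}$ gives a $\beta$-ray with centre $c$ and endpoint $z''$ that stays close to $m'_t$. It has the same $k$, by the description of $k$ above. It has the same $H$, because the uniform neighborhoods of $c$ in $Z_{m'_t}$ exhaust both graphs. So $z''\in\mathcal Z$.

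It follows that $\mathcal Z$ is the whole line $k\cap\Pi$. But $H$ is a graph in each direction of $\mathcal Z$, so $\mathcal Z$ contains no direction of a chord. This is a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm-curved}]
By Proposition \ref{prop-curved-graph} and Theorem \ref{thm-rigidity}, $A=\Mt$, and $c(m)$ and $z(m)$ are distinct points of $\partial\Omega$ for every $m$. So $\ell(m)$ meets $\Omega$, and $p(m)\notin\partial\Omega$. By connectedness, $(p,c)$ takes values in one of $Y^\pm_\Omega$. Now apply Proposition \ref{prop-recognize}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-minimal}]
By (L3), the points $m$ at which the germ of the curve $Z_m$ is straight form an open invariant union of leaves. If it is empty, the foliation is curved. Otherwise it is all of $\Mt$. The line spanned by the germ is then locally constant, and so it is preserved by the holonomy.
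\end{proof}

\section{Moduli Spaces}\label{s-moduli}

\begin{proof}[Proof of Theorem \ref{thm-moduli}]
Part (2) follows from Theorem \ref{thm-concave}, because a Benoist representation determines $\partial\Omega$ as the closure of the attracting fixed points of its elements \cite{Be1}.

For (1), identify $\mathrm T^1\widetilde S$ with the space of positively oriented triples $(a,b,a')$ in $\partial\pi_1S$, so that $a$ is constant on weakly stable leaves. For a Hitchin representation $\rho$, the map
\[
(a,b,a')\longmapsto\big(\xi^1(a)\xi^1(a')\cap\xi^2(b),\ \xi^1(a)\big)
\]
is an equivariant leaf-preserving homeomorphism onto $Y^+_\Omega$. It gives the transverse developing map of \cite[\S3]{NR}. Harmonic conjugation gives a second homeomorphism, onto $Y^-_\Omega$. Since $\rho$ is irreducible, we obtain two continuous maps $\Hit_3(S)\to\mathscr D(S)$, each of which is a section of the holonomy map.

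Conversely, take a point of $\mathscr D(S)$. Weakly stable leaves are dense, so by Corollary \ref{cor-minimal} the map $(p,c)$ is a universal covering of some $Y=Y^\pm_\Omega$. The fibre class is central, so it has trivial holonomy by \S\ref{ss-convex}. Let $\rho$ be the induced representation of $\pi_1S$. The kernel of $\hol$ lies in the cyclic deck group of $\Mt\to Y$, and $\pi_1S$ has no nontrivial cyclic normal subgroup. So $\rho$ is faithful, and hence Hitchin.

Now $(p,c)$ descends to a covering $\mathrm T^1\widetilde S\to Y$ that maps leaves homeomorphically onto leaves. The induced covering $\partial\pi_1S\to\partial\Omega$ is equivariant, so it sends attracting fixed points to attracting fixed points and equals $\xi^1$. The covering $\mathrm T^1\widetilde S\to Y$ is therefore a homeomorphism.

It differs from the homeomorphism above by an equivariant homeomorphism of $\mathrm T^1\widetilde S$ that preserves each leaf. The induced homeomorphism of $\TS$ is homotopic to the identity along leafwise hyperbolic geodesics. Homotopic homeomorphisms of a closed Haken manifold are isotopic \cite{Wa}, so the two structures are equivalent.

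The images of the two sections thus partition $\mathscr D(S)$. They are distinguished by whether $p(m)$ lies inside or outside $\overline\Omega$, for a fixed $m$. Both conditions are open, since $\partial\Omega$ depends continuously on $\rho$. So these images are the two components, and holonomy restricts to a homeomorphism on each.
\end{proof}

\end{document}
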